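\documentclass[aip,rsi,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\nn}{\mathbf{n}}
\begin{document}
\title{Optimal Power Scaling of Cold-Atom Sources and a Light-Sheet Source for Ytterbium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dispenser-loaded 2D-MOTs for ytterbium are limited by the available laser power $P$. We determine the best possible dependence on $P$ of the yield, the fraction of emitted atoms that is slowed. In the mean-force model, the yield of any fixed number of beams is at most a constant times $P^{1/2}$. This holds for every magnetic field, spectrum and timing, and for stimulated as well as spontaneous forces. A source made of five flat beams attains this law when the linewidth is small compared with the thermal Doppler width. The established geometries do worse at low power: the side-loaded 2D-MOT is limited to $P\ln(1/P)$, and a round collimator with a Zeeman slower to $P^{2/3}$. For ytterbium we give a 30-cm design with a model yield of at least $2.7\times10^{-3}$. The work is theoretical and claims no measured loading rate.
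\end{abstract}
\maketitle

\section{Introduction}
Experiments with quantum gases of alkaline-earth-like atoms start from a hot beam, of which only a small part is ever trapped. D\"orscher \textit{et al.}\cite{Doerscher} produced degenerate gases of ytterbium (Yb) from a two-dimensional magneto-optical trap (2D-MOT) loaded by a dispenser, adapting a scheme developed for lithium.\cite{Tiecke} They collected $6\times10^7$ atoms in $10\ \mathrm{s}$. With half the 2D-MOT power, the rate fell to 40\% of its value. A later source of the same type delivers more than $10^7$ atoms per second and is also limited by laser power.\cite{Wang}

Many improvements have been found. Side-loaded 2D-MOTs gain from an added slowing beam,\cite{Lamporesi} by a factor of 44 in a recent lithium source,\cite{Lu} and MOTs gain from added frequencies.\cite{Barbiero,Hopton} A Zeeman slower\cite{Phillips} followed by a 2D-MOT loads $10^9$ Yb atoms per second.\cite{Wodey} Collimating both transverse directions ahead of a slower increases the flux further.\cite{Aspect,Hoogerland,Slowe} Stimulated forces exceed radiation pressure\cite{Soeding} and have been considered for Yb.\cite{YbStim} These schemes have been assessed one at a time, by experiment, by simulation or by estimates of a capture velocity. We know of no bound that covers all of them.

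In this paper we prove such a bound and construct a source that meets it up to a constant factor. We describe atoms by their trajectories under the mean light force, as in the simulations of Ref.~\onlinecite{Doerscher}. The optimal yield scales as the square root of the power. It is reached by accepting a thin, wide fan of velocities and flattening it into a sheet before anything else is done. The individual stages are known techniques. The new elements are the bound, the unequal treatment of the two transverse directions, and the resulting power law.

\section{Concept}
\subsection{Atomic Properties of Yb}
Consider a closed transition with wave number $k$, linewidth $\Gamma$ and saturation intensity $I_{sat}$. It defines the maximal spontaneous acceleration $a=\hbar k\Gamma/2m$ and the velocity width $v_\Gamma=\Gamma/2k$. An effusive source at temperature $T$ emits into $v_z>0$ with the normalized flux distribution
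\begin{equation}
\frac{2}{\pi u^4}\,v_z\,e^{-v^2/u^2}\,d^3v,\qquad u^2=\frac{2k_BT}{m}.
\label{eq:flux}
\end{equation}
We call an atom \textit{slowed} if its speed at some time falls to half its initial value. The \textit{yield} $\eta$ is the fraction of emitted atoms that is slowed. Every atom brought to rest counts, so $\eta$ bounds the ratio of the loading rate of a 3D-MOT to the emission rate.

Let $P$ be the sum of the powers of all beams, with each pass of a reflected beam counted separately. It enters through a velocity $\Lambda$ and a number $\varepsilon$,
\begin{equation}
\Lambda^4=\frac{a^2P}{I_{sat}},\qquad \varepsilon=\frac{\Lambda^4}{u^4}.
\end{equation}
For small $\varepsilon$, a smaller exponent of $\varepsilon$ means a larger yield. We also write $\gamma=v_\Gamma/u$.

The ${}^1S_0\rightarrow{}^1P_1$ line of ${}^{174}\mathrm{Yb}$ has $a=5.26\times10^5\ \mathrm{m/s^2}$, $v_\Gamma=5.8\ \mathrm{m/s}$ and $I_{sat}=60\ \mathrm{mW/cm^2}$. Near $700\ \mathrm{K}$ we have $u=260\ \mathrm{m/s}$, so $\gamma=0.022$ and $\varepsilon=0.10$ per watt.

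\subsection{Force Model}
We neglect recoil diffusion, collisions, gravity and magnetic forces. There are $K$ collimated beams. Beam $j$ has power $P_j$, passes through $\rr_j$ along the unit vector $\nn_j$, and has waists $w_j\le w_j'$ along the transverse axes $\mathbf e_j,\mathbf e_j'$. Define the seminorm
\[
N_j(\rr)=\Big[(\rr\cdot\mathbf e_j)^2/w_j^2+(\rr\cdot\mathbf e_j')^2/w_j'^2\Big]^{1/2}.
\]
Our only assumption on the force is
\begin{equation}
\begin{gathered}
\dot\vv=\sum_{j=1}^K\alpha_j(t)\,\nn_j,\qquad|\alpha_j|\le A_j\,e^{-N_j(\rr-\rr_j)^2},\\
A_j^2w_jw_j'\le\Lambda_j^4:=a^2P_j/I_{sat}.
\end{gathered}
\label{eq:model}
\end{equation}
The functions $\alpha_j(t)$ are otherwise arbitrary, and may differ from atom to atom.

Equation~(\ref{eq:model}) holds for every resonant force along a Gaussian beam. By Ehrenfest's theorem,\cite{Cook} the mean force of a running wave is the expectation value of an operator of norm $\hbar k\Omega/2$, where $\Omega=\Gamma\sqrt{I/2I_{sat}}$ is the local Rabi frequency. This bound is independent of detuning, Zeeman shift and internal state. It therefore covers bichromatic and adiabatic-passage forces, with $P_j$ the peak power. For peak intensity $I_j$ it gives $A_j=a\sqrt{I_j/2I_{sat}}$, and $P_j=\pi I_jw_jw_j'/2$ gives $A_j^2w_jw_j'=\Lambda_j^4/\pi$.

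Radiation pressure in a flat-top beam of cross-section $d\times d'$ is also covered. At saturation parameter $s$ the acceleration is at most $as/(1+s)\le a\sqrt s/2$. We may take $w_j=d/\sqrt2$, $w_j'=d'/\sqrt2$ and $A_j=e\,a\sqrt s/2$, for which $A_j^2w_jw_j'=e^2\Lambda_j^4/8<\Lambda_j^4$. Focused beams and gradient forces are treated in Sec.~\ref{sec:focus}.

\section{A Limit on the Yield}
\subsection{Volume of the Slowed Velocities}
\begin{theorem}\label{th:upper}
Assume Eq.~(\ref{eq:model}). Let $S$ be a measurable set of initial velocities, each of which is slowed from some starting point. If every orthogonal projection of $S$ onto a plane has area at most $\sigma$, then the volume of $S$ obeys
\begin{equation}
|S|\le16\pi K^{5/2}\Lambda^2\sqrt\sigma .
\label{eq:shape}
\end{equation}
For an effusive source of any size and position,
\begin{equation}
\eta\le44\,K^{5/2}\sqrt\varepsilon .
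\label{eq:upper}
\end{equation}
\end{theorem}

\textit{Proof.} Put $N_0(\vv)=|\vv|$. We discard the null set of velocities parallel to a beam.

\textit{Step 1: one beam.} Let an atom start with velocity $\vv_0$, and suppose that $N_i(\vv(t)-\vv_0)\le N_i(\vv_0)/2$ up to some time. By the Cauchy--Schwarz inequality there is a linear form $f$ with $|f|\le N_i$ and $f(\vv_0)=N_i(\vv_0)$. The coordinate $\xi=f(\rr-\rr_i)$ then satisfies $\dot\xi\ge N_i(\vv_0)/2$, while $|\alpha_i|\le A_ie^{-\xi^2}$. Up to that time,
\begin{equation}
\int|\alpha_i|\,dt\le J_i(\vv_0):=\frac{2\sqrt\pi A_i}{N_i(\vv_0)} .
\label{eq:impulse}
\end{equation}

\textit{Step 2: all beams.} We claim that every $\vv\in S$ satisfies
\begin{equation}
N_j(\vv)\le2K\,J_i(\vv)\,N_j(\nn_i)
\label{eq:trigger}
\end{equation}
for some $1\le i\le K$ and $0\le j\le K$. Suppose that $\vv_0$ violates all these inequalities. Consider the first time at which $N_j(\vv(t)-\vv_0)=N_j(\vv_0)/2$ for some $j$. Until then Eq.~(\ref{eq:impulse}) holds for every beam, so
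\[
N_j(\vv(t)-\vv_0)\le\sum_iJ_i(\vv_0)N_j(\nn_i)<N_j(\vv_0)/2 .
\]
This is a contradiction, so no such time exists. The case $j=0$ shows that the speed never halves, which proves the claim.

\textit{Step 3: volume.} Equation~(\ref{eq:trigger}) requires $N_j(\nn_i)>0$. Hence $j\ne i$, which leaves $K$ values of $j$ for each $i$. The function $J_i$ is constant on each line parallel to $\nn_i$. If $\vv+t\nn_i$ and $\vv+t'\nn_i$ both satisfy Eq.~(\ref{eq:trigger}), the triangle inequality for $N_j$ gives $|t-t'|\le4KJ_i$. Let $E_i$ be the projection of $S$ along $\nn_i$. By Fubini's theorem,
\[
|S|\le4K^2\sum_i\int_{E_i}J_i\,d^2v .
\]
Substitute $\mathbf p=(\vv\cdot\mathbf e_i/w_i,\ \vv\cdot\mathbf e_i'/w_i')$. Among plane sets of given area, a centered disk maximizes $\int d^2p/|\mathbf p|$. Therefore
\[
\int_{E_i}J_i\,d^2v\le4\pi A_i\sqrt{w_iw_i'\sigma}\le4\pi\Lambda_i^2\sqrt\sigma .
\]
Since $\sum_i\Lambda_i^2\le\sqrt K\Lambda^2$, Eq.~(\ref{eq:shape}) follows.

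\textit{Step 4: yield.} Let $S$ contain all slowed velocities, and let $S_R$ be its part with $v\le R$. Equation~(\ref{eq:shape}) applies to $S_R$ with $\sigma=\pi R^2$. Using $v\,e^{-v^2/u^2}\le u\,e^{-1/2}e^{-v^2/2u^2}$ in Eq.~(\ref{eq:flux}), we obtain
\begin{align*}
\eta&\le\frac{2}{\pi\sqrt e\,u^3}\int_0^\infty|S_R|\,\frac{R}{u^2}\,e^{-R^2/2u^2}\,dR\\
&\le\frac{32\pi}{\sqrt{2e}}\,K^{5/2}\,\frac{\Lambda^2}{u^2}.
\end{align*}
The numerical factor is less than 44. \hfill$\square$

\subsection{Established Geometries}\label{sec:old}
Equation~(\ref{eq:shape}) shows that the shape of the accepted velocity set matters. A box with sides $s_1\le s_2\le s_3$ has $\sigma\le3s_2s_3$. It can be slowed only if
\begin{equation}
s_1^2\,s_2\,s_3\le3(16\pi)^2K^5\Lambda^4 .
\label{eq:box}
\end{equation}
The shortest side enters twice.

A Zeeman slower, with or without a collimator that treats both transverse directions alike, is designed to accept a rod with $s_1\sim s_2$ and $s_3\sim u$. Equation~(\ref{eq:box}) gives $s_1=O(u\varepsilon^{1/3})$, so the rod carries a flux fraction
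\begin{equation}
O(s_1^2/u^2)=O(\varepsilon^{2/3}).
\label{eq:rod}
\end{equation}
Beams of bounded ellipticity are more restricted still.

\begin{corollary}\label{cor:round}
If $w_j'/w_j\le\rho$ for all beams, then
\[
\eta\le\varepsilon'\big[2+4\ln(1+\varepsilon'^{-1/2})\big],\qquad\varepsilon'=64\pi K^3\rho^3\varepsilon .
\]
\end{corollary}

\textit{Proof.} Put $M=8\sqrt\pi K\rho^{3/2}\Lambda^2$. We have
\[
|\vv\times\nn_j|/w_j'\le N_j(\vv)\le|\vv\times\nn_j|/w_j
\]
and $A_iw_i'\le\sqrt\rho\,\Lambda^2$. For $j=0$, Eq.~(\ref{eq:trigger}) thus implies $v\,|\vv\times\nn_i|\le M$. For $j\ge1$ it implies
\[
|\vv\times\nn_i|\,|\vv\times\nn_j|\le\tfrac12M\,|\nn_i\times\nn_j| .
\]
The sine of the angle between two lines obeys the triangle inequality, so the larger factor on the left is at least $v|\nn_i\times\nn_j|/2$. The smaller one is then at most $M/v$.

In both cases $\vv$ makes an angle $\phi$ with some beam axis such that $\sin\phi\le M/v^2$. At speed $v$ these directions fill a solid angle of at most $4\pi\min(1,v_*^4/v^4)$, where $v_*^4=KM^2=\varepsilon'u^4$. Equation~(\ref{eq:flux}) gives
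\[
\eta\le2\varepsilon'+8\varepsilon'\int_{v_*}^\infty e^{-v^2/u^2}\frac{dv}{v}.
\]
The integral equals $E_1(\sqrt{\varepsilon'})/2$, and the exponential integral satisfies $E_1(x)\le\ln(1+1/x)$. \hfill$\square$

The 2D-MOT of Ref.~\onlinecite{Doerscher} has $\rho=4$. Its yield is therefore $O(\varepsilon\ln(1/\varepsilon))$ for every choice of gradient and detuning. Sidebands, a pushing beam or a round collimated slowing beam do not change this.

\subsection{Focused Beams}\label{sec:focus}
Wave-front curvature and gradient forces can be included at the cost of a larger $K$. Take a paraxial Gaussian beam with transverse coordinates $x,y$, local waists $w_x,w_y$, complex beam parameters $q_x,q_y$ and local force amplitude $A$. The product $A^2w_xw_y$ is the same in every cross-section. Cut the part of the beam inside a cell of size $D$ into $O(\ln kD)$ segments, on each of which $|q_x|$ and $|q_y|$ vary by at most a factor of two. A segment has length $\ell\le4\min|q_x|$.

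On a segment, the axial force is bounded by one term of the form (\ref{eq:model}), up to a constant factor in $\Lambda_j$. The $x$ derivative of the field has modulus $k|x|/|q_x|$ times that of the field. The acceleration along $x$ is therefore at most $A(w_x/|q_x|)e^{-y^2/w_y^2}$. This is bounded by a term directed along $x$ with waists of order $w_y$ and $\ell$. For that term, the product in Eq.~(\ref{eq:model}) is of order
\[
A^2w_xw_y\cdot\frac{w_x}{|q_x|}\cdot\frac{\ell}{|q_x|}=O(\Lambda_j^4),
\]
because $w_x/|q_x|<1$ is the divergence angle. The same holds for $y$.

Thus $K$ and $\Lambda^4$ are multiplied by $O(\ln kD)$, which does not depend on the power. The exponents in Eqs.~(\ref{eq:upper}) and (\ref{eq:rod}) are unchanged.

\section{A Light-Sheet Source}
\subsection{Layout}
Equation~(\ref{eq:box}) leaves room for a plate of velocities with $s_1\sim u\sqrt\varepsilon$ and $s_2\sim s_3\sim u$. We now slow such a plate by ordinary radiation pressure. The atoms leave a slit of size $d_x\times d_y$, and we accept those with
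\begin{equation}
\tfrac12u\le v_z\le u,\quad|v_x|\le\theta_xv_z,\quad|v_y|\le\theta_yv_z .
\label{eq:accept}
\end{equation}
They cross three consecutive stages:
\begin{enumerate}
\item Two short beams along $\pm x$ flatten the fan into a sheet.
\item Two thin beams along $\pm y$, lying in the sheet, remove $v_y$.
\item One thin beam along $-z$, also in the sheet, slows the atoms.
\end{enumerate}

All beams have flat tops and intensity $I_{sat}$. In each stage the magnetic field is parallel to the beams, which drive a single $\sigma$ transition. The Zeeman shift sets the speed $V(z)$ at which an atom moving against a beam is resonant. We use the standard rate-equation force,
\begin{equation}
\dot\vv=\frac{a\sum_jR_j\nn_j}{1+\sum_jR_j},\quad
R_j=\frac{1}{1+(\nn_j\cdot\vv+V)^2/v_\Gamma^2},
\label{eq:rate}
\end{equation}
where the sums run over the beams of the current stage.

This is the usual one-dimensional idealization of a Zeeman slower. It is approached by adding a bias field to each stage. The bias reduces to second order the effect of the transverse fields that Maxwell's equations require. It also detunes the third beam where it crosses the other stages.

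We design for the deceleration $b=a/3$ and put $L=u^2/b$. In each stage, $z$ is measured from the entrance.

\subsection{Collimation and Slowing}
Ramping the resonance along a collimator is an established method, usually realized with curved wave fronts or tilted mirrors.\cite{Aspect,Slowe} Here the Zeeman shift provides the ramp.

\begin{lemma}\label{lem:coll}
Let $\theta\ge\gamma$ and $n\ge0$. Let two opposite transverse beams act with $V(z)=\max(v_\Gamma,\ \theta u-bz/u)$ over the length
\[
\ell(\theta,n)=[\theta+(n-1)\gamma]\,L .
\]
An atom that enters with $0<v_z\le u$ and with velocity $|p|\le\theta v_z$ along the beams leaves with $|p|\le v_\Gamma e^{-n}$. Its displacement along the beams is at most $\theta^2L$.
\end{lemma}

\textit{Proof.} The velocity $v_z$ is constant. Equation~(\ref{eq:rate}) gives $\dot p=-F$, where, with $p$ and $V$ in units of $v_\Gamma$,
\[
F(p,V)=\frac{4a\,pV}{3+4(p^2+V^2)+(p^2-V^2)^2}.
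\]
Since $F$ has the sign of $p$, the slope $|p|/v_z$ never increases. For $V\ge1$,
\[
F(V,V)=\frac{4aV^2}{3+8V^2}\ge\frac{4a}{11}>b .
\]
Along the trajectory, $V$ decreases at a rate of at most $b$. Hence $|p|$ cannot cross $V$ from below, and $|p|\le v_\Gamma$ at the end of the ramp, $z_1=(\theta-\gamma)L$.

Beyond $z_1$ we have $F(p,1)/p=4a/(8+2p^2+p^4)>b$. Thus $d|p|/dz\le-|p|/(\gamma L)$, and the remaining length $n\gamma L$ gives the factor $e^{-n}$. The displacement is at most $\theta z_1+\theta\gamma L=\theta^2L$. \hfill$\square$

The last stage is a Zeeman slower\cite{Phillips} with a flat beam.

\begin{lemma}\label{lem:slow}
Let $7v_\Gamma<u$. Let one beam along $-z$ act with $V(z)=\sqrt{u^2-2bz}$ until $V=7v_\Gamma$. An atom that enters with $u/2\le v_z\le u$ keeps $V/2\le v_z\le V$. It leaves within the time
\[
T_z=2(u-7v_\Gamma)/b<2L/u .
\]
\end{lemma}

\textit{Proof.} The deceleration is $a/[2+(v_z-V)^2/v_\Gamma^2]$, and $\dot V=-bv_z/V$. At $v_z=V$ the deceleration is $a/2$, which exceeds $-\dot V=a/3$. At $v_z=V/2$ it is at most $a/14.25$, which is less than $-\dot V/2=a/12$. Neither boundary can therefore be crossed. The transit time is at most $\int2\,dz/V=T_z$. \hfill$\square$

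\subsection{Power and Yield}
Let the first two stages have lengths $\ell_x=\ell(\theta_x,n_x)$ and $\ell_y=\ell(\theta_y,n_y)$. The second is crossed within $T_y=2\ell_y/u$. By the two lemmas, all atoms in the set (\ref{eq:accept}) stay inside beams of cross-sections $\ell_x\times W_1$, $\ell_y\times h$ and $W\times h$, respectively, where
\begin{equation}
\begin{aligned}
W_1&=d_y+2\theta_y\ell_x,\\
h&=d_x+2\theta_x^2L+2v_\Gamma e^{-n_x}(T_y+T_z),\\
W&=W_1+2\theta_y^2L+2v_\Gamma e^{-n_y}T_z .
\end{aligned}
\label{eq:sizes}
\end{equation}
The total power is
\begin{equation}
P=I_{sat}\,(2\ell_xW_1+2\ell_yh+Wh).
\label{eq:power}
\end{equation}

The atoms leave with speeds of at most $\sqrt{51}\,v_\Gamma$. For $\gamma\le1/30$ this is below $u/4$, so all of them are slowed. By Jensen's inequality, the mean of $e^{-p^2/u^2}$ over $|p|\le\theta v_z\le\theta u$ is at least $e^{-\theta^2/3}$. Integrating Eq.~(\ref{eq:flux}) over the set (\ref{eq:accept}) gives
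\begin{align}
\eta&\ge\frac{4\theta_x\theta_y}{\pi}\Big(\frac54e^{-1/4}-\frac2e\Big)e^{-(\theta_x^2+\theta_y^2)/3}\nonumber\\
&\ge0.3027\,\theta_x\theta_y\,e^{-(\theta_x^2+\theta_y^2)/3}.
\label{eq:yield}
\end{align}

The yield is linear in $\theta_x$, but the power is quadratic. The first stage is both short and narrow because it sits at the slit. The later stages are thin because the first has already acted.

\begin{theorem}\label{th:lower}
Let $\gamma\le1/30$ and
\begin{equation}
200\,\gamma^2\ln^2(2/\gamma)\le\varepsilon\le12.5 .
\label{eq:window}
\end{equation}
Put $\theta=\sqrt{\varepsilon/200}$, and let $d_x\le\theta^2L$ and $d_y\le\theta L$. In the model (\ref{eq:rate}), five beams of total power at most $\varepsilon u^4I_{sat}/a^2$ achieve
\[
\eta\ge\sqrt\varepsilon/105 .
\]
\end{theorem}

\textit{Proof.} Equation~(\ref{eq:window}) states that $\gamma\ln(2/\gamma)\le\theta\le1/4$. Choose $\theta_x=\theta$, $\theta_y=1/2$, $n_x=1+\theta/\gamma$ and $n_y=1+1/(2\gamma)$. Then $\ell_x=2\theta L$, $\ell_y=L$ and $T_y+T_z\le4L/u$.

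We have $e^{-\theta/\gamma}\le\gamma/2$ and $\gamma\le\theta/\ln60$. The residual drift along $x$ is therefore at most
\[
4\gamma e^{-n_x}L\le(2/e)\gamma^2L\le0.05\,\theta^2L .
\]
The drift along $y$ is smaller. Equation~(\ref{eq:sizes}) gives $W_1\le3\theta L$, $h\le3.1\,\theta^2L$ and $W\le1.26\,L$. By Eq.~(\ref{eq:power}), $P\le22.2\,\theta^2L^2I_{sat}$. Since $L=3u^2/a$, this means $a^2P/(I_{sat}u^4)\le200\,\theta^2=\varepsilon$.

Finally, Eq.~(\ref{eq:yield}) gives $\eta\ge0.136\,\theta\ge\sqrt\varepsilon/105$. \hfill$\square$

For every fixed $K\ge5$, the two theorems determine the optimal yield in the range (\ref{eq:window}) up to a constant:
\begin{equation}
\frac{\sqrt\varepsilon}{105}\le\eta_{\mathrm{opt}}\le44\,K^{5/2}\sqrt\varepsilon .
\label{eq:main}
\end{equation}
Let $\gamma$ and $\varepsilon$ tend to zero within this range. The light-sheet source then beats every rod design by a factor of at least order $\varepsilon^{-1/6}$. It beats the side-loaded 2D-MOT by a factor of at least order $\varepsilon^{-1/2}/\ln(1/\varepsilon)$. Stimulated forces cannot improve the exponent further.

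\subsection{Delivery to a Trap}
The slowed atoms emerge on a strip parallel to $y$, which suits a side-loaded 2D-MOT with its axis along the strip. They can also be delivered to a small spot with the same power law.

To do so, accept $u/2\le v_y,v_z\le u$ and $|v_x|\le\theta v_z$, so that the first stage must be wide enough for $\theta_y=2$. Replace the second stage by one beam along $-y$. Give it the ramp of Lemma~\ref{lem:slow} as a function of $y$, beginning at $y=d_y/2+2\ell_x$, and keep it out of resonance elsewhere.

Every accepted atom completes this ramp within a time $O(L/u)$, so the stage has length $O(L)$. All atoms complete it at the same value of $y$. Afterwards $v_y\le7v_\Gamma$, and they drift by only $O(\gamma L)$ before leaving the third stage.

The power is again $O(\theta^2L^2I_{sat})$, and the yield is again of order $\theta$. The output now has cross-section $O(\theta^2L)\times O(\gamma L)$ and speed below $10v_\Gamma$. For small $\theta$ and $\gamma$ it lies within the capture area and capture velocity of any given 3D-MOT. In this limit the square-root law also holds for the loading rate.

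\section{Application to Yb}
Equations~(\ref{eq:sizes})--(\ref{eq:yield}) do not require the condition (\ref{eq:window}). For the 399-nm line, $L=386\ \mathrm{mm}$. We take a slit of $0.5\times3\ \mathrm{mm^2}$ and set $\theta_x=0.06$, $\theta_y=0.15$, $n_x=3$ and $n_y=2$. Equation~(\ref{eq:sizes}) then requires $W_1\le15.2\ \mathrm{mm}$, $h\le5.1\ \mathrm{mm}$ and $W\le37\ \mathrm{mm}$. In Table~\ref{tab:yb} the last beam is enlarged to $10\times40\ \mathrm{mm^2}$, the size of the 2D-MOT beams of Ref.~\onlinecite{Doerscher}.

\begin{table}[h]
\caption{Light-sheet source for ${}^{174}\mathrm{Yb}$.}\label{tab:yb}
\begin{ruledtabular}
\begin{tabular}{cccc}
Stage&Length (mm)&Beam (mm$^2$)&Power (mW)\\\hline
1&40.3&$40.4\times15.2$&$2\times369$\\
2&66.4&$66.5\times5.1$&$2\times204$\\
3&188&$40\times10$&240
\end{tabular}
\end{ruledtabular}
\end{table}

The three stages are $30\ \mathrm{cm}$ long in total and use $P=1.4\ \mathrm{W}$. This takes about $0.8\ \mathrm{W}$ of laser light if the transverse beams are retroreflected. Equation~(\ref{eq:yield}) gives
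\[
\eta\ge2.7\times10^{-3}.
\]
The atoms exit at $20$ to $41\ \mathrm{m/s}$, with transverse velocity components below $0.8\ \mathrm{m/s}$.

For orientation, Ref.~\onlinecite{Wodey} loads $10^9$ atoms per second from a beam of $2.1\times10^{14}$ per second. That is about $1.5\times10^{-5}$ of the ${}^{174}\mathrm{Yb}$ atoms. The two numbers are not directly comparable. Theirs is measured, uses less light and includes the transfer to a 3D-MOT, whereas ours is a model value at the entrance of the 2D-MOT.

Recoil lies outside our proofs, and we can only estimate it. After the first stage an atom scatters about $5\times10^4$ photons, each with recoil velocity $v_r=5.8\ \mathrm{mm/s}$. This thickens the sheet by roughly $1\ \mathrm{mm}$ rms, for which the enlarged last beam leaves a margin. In general the added thickness is of order $L\sqrt{v_r/u}$, so the square-root law requires $\theta\gtrsim(v_r/u)^{1/4}$. For Yb this is about $0.07$.

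The linewidth sets a similar cutoff, $\gamma\ln(2/\gamma)=0.10$. With the constants of Theorem~\ref{th:lower}, the range (\ref{eq:window}) begins only at $20\ \mathrm{W}$ for the 399-nm line. The constant in Eq.~(\ref{eq:upper}) is also too large to constrain a watt-level Yb source. The advantage we have proved is thus in the exponent. We have not shown that the design of Table~\ref{tab:yb} outperforms an optimized conventional slower of the same power.

\section{Conclusion}
We have shown, in the mean-force model, that the optimal yield of a cold-atom source with a fixed number of beams scales as the square root of the laser power. The upper bound holds for stimulated and spontaneous forces alike. It is attained for small relative linewidth by a light-sheet source that uses only radiation pressure. The side-loaded 2D-MOT and the symmetrically collimated Zeeman slower both fall short of this law. For Yb we have given an explicit design whose output fits the 2D-MOT of Ref.~\onlinecite{Doerscher}. The best constants, a rigorous treatment of recoil and an experimental test remain open.

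\begin{thebibliography}{99}
\bibitem{Doerscher} S. D\"orscher, A. Thobe, B. Hundt, A. Kochanke, R. Le Targat, P. Windpassinger, C. Becker, and K. Sengstock, Rev. Sci. Instrum. \textbf{84}, 043109 (2013), arXiv:1303.1105.
\bibitem{Tiecke} T. G. Tiecke, S. D. Gensemer, A. Ludewig, and J. T. M. Walraven, Phys. Rev. A \textbf{80}, 013409 (2009).
\bibitem{Wang} X. Wang \textit{et al.}, ``Two-color ytterbium MOT in a compact dual-chamber setup,'' arXiv:2408.03310.
\bibitem{Lamporesi} G. Lamporesi, S. Donadello, S. Serafini, and G. Ferrari, Rev. Sci. Instrum. \textbf{84}, 063102 (2013).
\bibitem{Lu} Y.-X. Lu, A.-W. Zhu, C. E. Frank, X.-Y. Huang, and X.-Y. Luo, arXiv:2512.24177.
\bibitem{Barbiero} M. Barbiero \textit{et al.}, Phys. Rev. Applied \textbf{13}, 014013 (2020).
\bibitem{Hopton} B. Hopton \textit{et al.}, ``Enhanced atom capture via multi-frequency magneto-optical trapping,'' arXiv:2604.23221.
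\bibitem{Phillips} W. D. Phillips and H. Metcalf, Phys. Rev. Lett. \textbf{48}, 596 (1982).
\bibitem{Wodey} E. Wodey, R. J. Rengelink, C. Meiners, E. M. Rasel, and D. Schlippert, J. Phys. B \textbf{54}, 035301 (2021), arXiv:2008.07498.
\bibitem{Aspect} A. Aspect \textit{et al.}, Chem. Phys. \textbf{145}, 307 (1990).
\bibitem{Hoogerland} M. D. Hoogerland \textit{et al.}, Aust. J. Phys. \textbf{49}, 567 (1996).
\bibitem{Slowe} C. Slowe, L. Vernac, and L. V. Hau, Rev. Sci. Instrum. \textbf{76}, 103101 (2005).
\bibitem{Soeding} J. S\"oding \textit{et al.}, Phys. Rev. Lett. \textbf{78}, 1420 (1997).
\bibitem{YbStim} T. Na Narong \textit{et al.}, ``Stimulated slowing of Yb atoms on the narrow ${}^1S_0\rightarrow{}^3P_1$ transition,'' arXiv:2109.09899.
\bibitem{Cook} R. J. Cook, Phys. Rev. A \textbf{20}, 224 (1979).
\end{thebibliography}
\end{document}
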